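\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks,citecolor=blue,linkcolor=black]{hyperref}

\newtheorem{ufact}{Fact}
\newtheorem*{conj}{Conjecture}
\newtheorem*{THMA}{Theorem A}
\newtheorem*{THMB}{Theorem B}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}{Claim}[thm]
\theoremstyle{definition}
\newtheorem*{udef}{Definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\otp}{otp}
\DeclareMathOperator{\acc}{acc}
\renewcommand{\restriction}{\mathbin\upharpoonright}
\newcommand\s{\subseteq}
\newcommand\sq{\sqsubseteq}
\newcommand\br{\blacktriangleright}
\newcommand\gch{\textsf{\textup{GCH}}}
\newcommand*\cvec[1]{\vec{\mathcal#1}}

\title{Distributive Aronszajn trees from partial squares}
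\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Brodsky and Rinot, extending work of Ben-David and Shelah, showed that under $\gch$, for $\lambda$ singular, each of $\square(\lambda^+,{<}\lambda)$ and $\square^*_\lambda$ yields a normal $\lambda$-distributive $\lambda^+$-Aronszajn tree. We give a short proof in which one construction serves both cases, and whose only arithmetic hypothesis is $2^\lambda=\lambda^+$.

The square sequence is first thinned out so that it avoids a stationary set. At the levels in that set, the tree copies an arbitrary Aronszajn tree, and this rules out cofinal branches. The surviving clubs provide distributivity.
\end{abstract}

\maketitle
\section*{Introduction}

This paper is about turning square sequences into Aronszajn trees that are well behaved as notions of forcing. For a regular uncountable $\kappa$, a \emph{$\kappa$-tree} is a tree of height $\kappa$ with levels of size less than $\kappa$. It is \emph{Aronszajn} if all of its chains have size less than $\kappa$, and \emph{normal} if each node has extensions at all higher levels. A set of nodes is \emph{open} if it is closed upwards, and \emph{dense} if it contains an extension of each node. The tree is \emph{$\theta$-distributive} if any $\theta$ many dense open sets have a dense intersection.

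The following folklore conjecture is recorded in \cite{BR19} as Conjecture~3.

\begin{conj}
Under $\gch$, for every singular $\lambda$, if there are $\lambda^+$-Aronszajn trees at all, then one of them is normal and $\lambda$-distributive.
\end{conj}

The partial results of \cite{BS86} and \cite{BR19} assume square principles. It will be convenient to let a square sequence have empty entries.

\begin{udef}
A \emph{partial weak square} on $\lambda^+$ is a sequence $\cvec C=\langle\mathcal C_\alpha\mid\alpha<\lambda^+\rangle$ such that:
\begin{itemize}
\item $\mathcal C_\alpha$ is a possibly empty family of at most $\lambda$ clubs in $\alpha$, and it is empty unless $\alpha$ is a nonzero limit ordinal;
\item if $C\in\mathcal C_\alpha$ and $\gamma<\alpha$ is an accumulation point of $C$, then $C\cap\gamma\in\mathcal C_\gamma$.
\end{itemize}
Its \emph{support} is the set $\{\alpha\mid\mathcal C_\alpha\neq\emptyset\}$. A \emph{thread} is a club $B\s\lambda^+$ with $B\cap\gamma\in\mathcal C_\gamma$ for all accumulation points $\gamma<\lambda^+$ of $B$.
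\end{udef}

In these terms, for $\mu\le\lambda^+$, a witness to $\square(\lambda^+,{<}\mu)$ is a partial weak square that is supported on all nonzero limit ordinals, has no thread, and satisfies $|\mathcal C_\alpha|<\mu$ for all $\alpha$. A witness to $\square^*_\lambda$, also denoted $\square_\lambda(\lambda^+,{<}\lambda^+)$, is one with the same support whose clubs all have order-type at most $\lambda$. The latter cannot have a thread, so both principles imply $\square(\lambda^+,{<}\lambda^+)$.

Ben-David and Shelah \cite{BS86} obtained the conclusion of the conjecture from $\square^*_\lambda$. The main result of Brodsky and Rinot \cite[Theorem~A]{BR19} is that either of $\square(\lambda^+,{<}\lambda)$ and $\square^*_\lambda$ suffices. From $\gch$, their proof uses $2^\lambda=\lambda^+$ and, in the case of $\square(\lambda^+,{<}\lambda)$, that $\lambda$ is a strong limit. We give a short proof of their theorem, which also removes the strong-limit assumption.

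\begin{THMA}
Let $\lambda$ be a singular cardinal with $2^\lambda=\lambda^+$. Each of $\square(\lambda^+,{<}\lambda)$ and $\square^*_\lambda$ implies that there is a normal $\lambda$-distributive $\lambda^+$-Aronszajn tree.
\end{THMA}

In \cite{BR19}, the two cases receive different constructions. For $\square(\lambda^+,{<}\lambda)$, the square sequence is repeatedly improved by postprocessing functions, by way of a mixing lemma, wide club guessing, $\diamondsuit(\lambda^+)$, and the ideal $J[\lambda^+]$ of \cite{Rin17}. The tree then comes from walks along a further $C$-sequence, and club guessing shows that it has no cofinal branch. For $\square^*_\lambda$, another series of postprocessing functions prepares the ground for the construction of \cite{BS86}, which needs clubs of small order-type.

Our construction blocks cofinal branches with a stationary set instead. Call a subset of $\lambda^+$ \emph{co-stationary} if its complement is stationary, and \emph{tall} if, for each $\theta<\lambda$, it contains stationarily many ordinals of cofinality at least $\theta$. A counting argument shows that either hypothesis of Theorem~A gives a partial weak square whose support has both properties. Theorem~A thus reduces to the following instance of the conjecture.

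\begin{THMB}
Let $\lambda$ be a singular cardinal with $2^\lambda=\lambda^+$, and suppose that some partial weak square on $\lambda^+$ has a tall, co-stationary support.

If there is a $\lambda^+$-Aronszajn tree, then there is one that is normal and $\lambda$-distributive.
\end{THMB}

The complement of the support does two jobs. At its levels, every node will end with a piece of a branch of the given Aronszajn tree, so that Fodor's lemma rules out a cofinal branch. It also forces the clubs of the partial square to have long gaps, in which there is room to enter dense sets. There is no need for postprocessing functions, club guessing, a diamond sequence, or the ideal $J[\lambda^+]$.

Beyond the basic theory of stationary sets, we quote two classical results. Both are used in \cite{BR19} as well.

\begin{ufact}[Todorcevic, \cite{Tod87}]\label{todorcevic}
If $\square(\lambda^+,{<}\lambda^+)$ holds, then there is a $\lambda^+$-Aronszajn tree.
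\end{ufact}

\begin{ufact}[Kurepa; see {\cite[Proposition~7.9]{Kan03}}]\label{kurepa}
If $\mu<\kappa$ are infinite cardinals and $\kappa$ is regular, then every tree of height $\kappa$ whose levels have size less than $\mu$ has a chain of size $\kappa$.
\end{ufact}

Several of the ideas come from earlier work. Applying Kurepa's lemma to initial segments of clubs, and using the small width of a square to make stationary sets fail to reflect, are ideas found in the work of Hayut and Lambie-Hanson \cite[\S2]{HL17}; see also \cite[\S1]{BR19}. Partial squares of this width are studied by Hayut and Magidor \cite[\S3]{HM19}. Our guessing lemma adapts the elimination argument of Shelah \cite{Sh10}. That argument was applied to coherent clubs of bounded order-type in \cite[\S2]{Rin14} and \cite[\S3]{BR19}; by running it separately in each gap, we need no bound on order-types. Building limit nodes canonically along coherent clubs goes back to Jensen, and we follow the form given in \cite{BR17}. Finally, the model for the whole construction is the poset for shooting a club through a fat co-stationary set \cite{AS83}, which has no long chain but is too wide to be a $\lambda^+$-tree.

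\subsection*{Conventions}
From now on, $\lambda$ is a singular cardinal, $\kappa:=\lambda^+$, and all partial weak squares are on $\kappa$.

\subsection*{Notation}
We let $E^\kappa_\theta:=\{\alpha<\kappa\mid\cf(\alpha)=\theta\}$ and $E^\kappa_{>\theta}:=\{\alpha<\kappa\mid\cf(\alpha)>\theta\}$. For a set of ordinals $C$, $\acc(C)$ is the set of nonzero $\gamma\in C$ with $\sup(C\cap\gamma)=\gamma$, and $s\sq C$ means that $s$ is an initial segment of $C$. The family of sets of hereditary cardinality less than $\kappa$ is denoted by $H_\kappa$. The $\alpha^{\text{th}}$ level of a tree $T$ is $T_\alpha$, and $T\restriction\alpha:=\bigcup_{\beta<\alpha}T_\beta$.

\subsection*{Organization of this paper}
In Section~\ref{sec1}, we thin out a square sequence to one with a tall, co-stationary support. In Section~\ref{sec2}, we prove the guessing lemma, which is the only place where cardinal arithmetic is used. In Section~\ref{sec3}, we construct the tree, proving Theorem~B (Theorem~\ref{main}) and Theorem~A (Corollary~\ref{corA}).

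\section{Thinning out a square sequence}\label{sec1}

When there is no thread, the clubs of a square sequence begin in many incompatible ways.

\begin{lemma}\label{antichain}
Suppose that $\cvec C$ is a partial weak square with no thread, and that $A\s E^\kappa_{>\omega}$ is a stationary subset of its support. Let $W$ consist of all bounded $s\s\kappa$ for which
$$\{\alpha\in A\mid\exists C\in\mathcal C_\alpha\,(s\sq C)\}$$
is stationary. Then $W$ has $\lambda$ many pairwise $\sq$-incomparable elements.
\end{lemma}
\begin{proof}
As $W$ is closed under initial segments, $(W,{\sq})$ is a tree in which the height of $s$ is $\otp(s)$. It is enough to find a level of size at least $\lambda$.

Given $\delta<\kappa$, choose for each $\alpha\in A$ above $\delta$ some $C_\alpha\in\mathcal C_\alpha$ and some $\beta_\alpha\in\acc(C_\alpha)$ above $\delta$. By Fodor's lemma, $\beta_\alpha$ takes a fixed value $\beta$ on a stationary set. Since $|\mathcal C_\beta|\le\lambda$, the set $C_\alpha\cap\beta$ takes a fixed value on a stationary subset, and this value is in $W$. So $W$ has elements with arbitrarily large suprema, and $|W|\ge\kappa$.

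Suppose that all levels of $W$ have size less than $\lambda$. Then $W$ has height $\kappa$, and by Fact~\ref{kurepa} it has a chain of size $\kappa$. The union $B$ of this chain is cofinal in $\kappa$. Let $0<\gamma<\kappa$ satisfy $\sup(B\cap\gamma)=\gamma$. Take $s$ in the chain with $\sup(s)>\gamma$, and $C\in\bigcup_{\alpha<\kappa}\mathcal C_\alpha$ with $s\sq C$. Then $B\cap(\gamma+1)=C\cap(\gamma+1)$ and $\gamma\in\acc(C)$, so $\gamma\in B$ and $B\cap\gamma\in\mathcal C_\gamma$. Thus $B$ is a thread, which is a contradiction.
\end{proof}

\begin{lemma}[thinning lemma]\label{thinning}
Suppose that $\cvec C$ is a partial weak square with a tall support $\Gamma$, and that one of the following holds:
\begin{enumerate}
\item $\cvec C$ has no thread, and $|\mathcal C_\alpha|<\lambda$ for all $\alpha<\kappa$;
\item every club appearing in $\cvec C$ has order-type at most $\lambda$.
\end{enumerate}
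Then there is a partial weak square with a tall, co-stationary support.
\end{lemma}
\begin{proof}
Since $\Gamma$ is tall, we may fix a set $\Theta$ of regular cardinals above $\cf(\lambda)$, cofinal in $\lambda$ and of size $\cf(\lambda)$, such that $\Gamma_\theta:=\Gamma\cap E^\kappa_\theta$ is stationary for every $\theta\in\Theta$. For any $S\s\kappa$, the families
$$\mathcal D_\alpha:=\{C\in\mathcal C_\alpha\mid(\acc(C)\cup\{\alpha\})\cap S=\emptyset\}$$
form a partial weak square whose support is disjoint from $S$. So it suffices to find a stationary $S$ such that, for every $\theta\in\Theta$, the family $\mathcal D_\alpha$ is nonempty for stationarily many $\alpha\in\Gamma_\theta$.

\underline{Case (1).} For each $\theta\in\Theta$, let $\langle s^\theta_i\mid i<\lambda\rangle$ be pairwise incomparable sets given by Lemma~\ref{antichain} for $A:=\Gamma_\theta$. Fix $\delta<\kappa$ with $s^\theta_i\s\delta$ for all $\theta$ and $i$.

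Let $\gamma<\kappa$. For each $C\in\mathcal C_\gamma$ and $\theta\in\Theta$, at most one $i$ satisfies $s^\theta_i\sq C$. As $|\mathcal C_\gamma|\cdot|\Theta|<\lambda$, there is $i_\gamma<\lambda$ such that $s^\theta_{i_\gamma}\not\sq C$ for all $C\in\mathcal C_\gamma$ and $\theta\in\Theta$. Fix $i<\lambda$ for which
$$S:=\{\gamma\in\kappa\setminus\delta\mid i_\gamma=i\}$$
is stationary. For every $\theta\in\Theta$, stationarily many $\alpha\in\Gamma_\theta$ have a club $C\in\mathcal C_\alpha$ with $s^\theta_i\sq C$. Any such $C$ is in $\mathcal D_\alpha$: if $\gamma\in\acc(C)\cup\{\alpha\}$ and $\gamma\ge\delta$, then $s^\theta_i\sq C\cap\gamma\in\mathcal C_\gamma$, so $\gamma\notin S$.

\underline{Case (2).} Fix pairwise disjoint stationary subsets $\langle S_i\mid i<\kappa\rangle$ of $E^\kappa_\omega$. Let $\theta\in\Theta$, and choose $C_\alpha\in\mathcal C_\alpha$ for each $\alpha\in\Gamma_\theta$. The order-type of $C_\alpha$ is at most $\lambda$ and has cofinality $\theta\neq\cf(\lambda)$, so $|C_\alpha|<\lambda$. Put
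$$I_\theta:=\{i<\kappa\mid\{\alpha\in\Gamma_\theta\mid C_\alpha\cap S_i=\emptyset\}\text{ is nonstationary}\}.$$
Then $|I_\theta|<\lambda$. Otherwise, as $\Gamma_\theta$ is not covered by $\lambda$ many nonstationary sets, some $C_\alpha$ would meet $\lambda$ many pairwise disjoint sets. Pick $i\in\kappa\setminus\bigcup_{\theta\in\Theta}I_\theta$. Since $S_i$ is disjoint from each $\Gamma_\theta$, the set $S:=S_i$ works.
\end{proof}

\section{Guessing in the gaps of a club}\label{sec2}

In this section, $\langle\mathcal D_\alpha\mid\alpha<\kappa\rangle$ is a partial weak square with a tall, co-stationary support $\Gamma$, and $\mathcal D:=\bigcup_{\alpha<\kappa}\mathcal D_\alpha$.

\begin{defn}
A \emph{gap} of a set of ordinals $C$ is a pair $(\varepsilon,\beta)$ of consecutive elements $\varepsilon<\beta$ of $C$. It \emph{meets} a set $E$ if $\varepsilon<\delta<\beta$ for some $\delta\in E$.
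\end{defn}

\begin{lemma}\label{gaps}
For every club $E\s\kappa$ and every infinite cardinal $\theta<\lambda$, some $C\in\mathcal D$ has at least $\theta$ many gaps that meet $E$.
\end{lemma}
\begin{proof}
The set $S:=\acc(E)\setminus\Gamma$ is cofinal in $\kappa$. As $\Gamma$ is tall, there is $\alpha\in\Gamma$ with $\cf(\alpha)\ge\theta$ and $\sup(S\cap\alpha)=\alpha$. Pick $C\in\mathcal D_\alpha$, and note that $\acc(C)\s\Gamma$.

Let $\gamma\in S$ satisfy $\min(C)<\gamma<\alpha$. Since $C$ is closed and $\gamma\notin\acc(C)$, there is a gap $(\varepsilon,\beta)$ of $C$ with $\varepsilon<\gamma\le\beta$. This gap meets $E$, because $\gamma\in\acc(E)$. So the gaps of $C$ that meet $E$ are cofinal in $\alpha$, and there are at least $\cf(\alpha)$ many of them.
\end{proof}

Next, we attach a guess to each gap. A gap will hold a list of $\lambda$ many candidates, and will follow the first candidate that has not yet been refuted. If a correct candidate is on the list, then the gap errs fewer than $\lambda$ times.

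\begin{lemma}[guessing lemma]\label{guessing}
Suppose that $2^\lambda=\kappa$. Then there is $F:\kappa\times\kappa\rightarrow H_\kappa$ with the following property. For every $f:\kappa\rightarrow H_\kappa$, every club $E\s\kappa$ and every infinite cardinal $\theta<\lambda$, some $C\in\mathcal D$ has at least $\theta$ many gaps $(\varepsilon,\beta)$ that meet $E$ and satisfy $F(\varepsilon,\beta)=f(\varepsilon)$.
\end{lemma}
\begin{proof}
As $|H_\kappa|=2^\lambda=\kappa$, we may write $H_\kappa$ as the union of a $\s$-increasing sequence $\langle M_\beta\mid\beta<\kappa\rangle$ of sets of size $\lambda$. Enumerate each $M_\beta$ as $\{X_{\beta,\xi}\mid\xi<\lambda\}$.

Suppose that no $F$ works. By recursion on $j<\kappa$, we define a function $F_j$ and a counterexample $(f_j,E_j,\theta_j)$ to it. Given $\langle f_i\mid i<j\rangle$ and $\varepsilon,\beta<\kappa$, let $\xi_j(\varepsilon,\beta)$ be the least $\xi<\lambda$ such that $X_{\beta,\xi}$ is a function whose domain includes $j+1$, and
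$$X_{\beta,\xi}(i)=f_i(\varepsilon)\text{ for all }i<j.$$
Put $F_j(\varepsilon,\beta):=X_{\beta,\xi_j(\varepsilon,\beta)}(j)$. If there is no such $\xi$, put $F_j(\varepsilon,\beta):=\emptyset$. Then choose $(f_j,E_j,\theta_j)$ witnessing that $F_j$ fails. By increasing $\theta_j$, we may take it to be regular and greater than $\cf(\lambda)$.

There are at most $\lambda$ possible values for $\theta_j$, so we may fix $J\s\kappa$ of size $\lambda$ on which $\theta_j$ has a constant value $\theta$. Fix $\eta<\kappa$ with $J\s\eta$. For $\varepsilon,\beta<\kappa$, put
$$Y_\varepsilon:=\langle f_j(\varepsilon)\mid j<\eta\rangle\quad\text{and}\quad N_{\varepsilon,\beta}:=\{j<\eta\mid F_j(\varepsilon,\beta)\neq f_j(\varepsilon)\}.$$

\begin{claim}\label{errors}
If $Y_\varepsilon\in M_\beta$, then $|N_{\varepsilon,\beta}|<\lambda$.
\end{claim}
\begin{proof}
Say $Y_\varepsilon=X_{\beta,\xi}$. Then, for every $j<\eta$, the ordinal $\xi_j:=\xi_j(\varepsilon,\beta)$ is defined and is at most $\xi$. If $j<k$ are in $N_{\varepsilon,\beta}$, then
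$$X_{\beta,\xi_j}(j)=F_j(\varepsilon,\beta)\neq f_j(\varepsilon)=X_{\beta,\xi_k}(j),$$
so $\xi_j\neq\xi_k$. Thus $j\mapsto\xi_j$ is an injection from $N_{\varepsilon,\beta}$ to $\xi+1$.
\end{proof}

Each $Y_\varepsilon$ is in $H_\kappa$, so the following set is a club in $\kappa$:
$$E:=\Bigl\{\delta\in\bigcap\nolimits_{j\in J}E_j\Bigm|\forall\varepsilon<\delta\,(Y_\varepsilon\in M_\delta)\Bigr\}.$$
By Lemma~\ref{gaps}, fix $C\in\mathcal D$ and a set $G$ of exactly $\theta$ many gaps of $C$ that meet $E$. For each $(\varepsilon,\beta)\in G$ we have $Y_\varepsilon\in M_\beta$, so $|N_{\varepsilon,\beta}|<\lambda$ by Claim~\ref{errors}. As $\theta$ is regular and greater than $\cf(\lambda)$, there are $G'\s G$ of size $\theta$ and a cardinal $\nu<\lambda$ such that $|N_{\varepsilon,\beta}|\le\nu$ for all $(\varepsilon,\beta)\in G'$.

Since $\nu\cdot\theta<\lambda=|J|$, we may pick $j\in J\setminus\bigcup_{(\varepsilon,\beta)\in G'}N_{\varepsilon,\beta}$. Then $G'$ consists of $\theta_j$ many gaps $(\varepsilon,\beta)$ of $C$ that meet $E_j$ and satisfy $F_j(\varepsilon,\beta)=f_j(\varepsilon)$. This contradicts the choice of $(f_j,E_j,\theta_j)$.
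\end{proof}

\section{A distributive Aronszajn tree}\label{sec3}

We can now prove Theorem~B.

\begin{thm}\label{main}
Suppose that $2^\lambda=\kappa$, that $\langle\mathcal D_\alpha\mid\alpha<\kappa\rangle$ is a partial weak square with a tall, co-stationary support $\Gamma$, and that $(U,{<_U})$ is a $\kappa$-Aronszajn tree.

Then there is a normal $\lambda$-distributive $\kappa$-Aronszajn tree.
\end{thm}
\begin{proof}
Let $F$ be given by Lemma~\ref{guessing}. We may assume that the underlying set of $U$ is $\kappa$. Fix $u_\alpha\in U_\alpha$ for each $\alpha<\kappa$. For $u\in U_\alpha$ and $\xi<\alpha$, write $u(\xi)$ for the predecessor of $u$ at level $\xi$. If, in addition, $x\in{}^{<\kappa}\kappa$ has $\dom(x)<\alpha$, define $x*u:\alpha\rightarrow\kappa$ by
$$(x*u)(\xi):=\begin{cases}x(\xi),&\text{if }\xi<\dom(x);\\ u(\xi),&\text{otherwise}.\end{cases}$$

We define $T_\alpha\s{}^\alpha\kappa$ by recursion, starting with $T_0:=\{\emptyset\}$. Suppose that $0<\alpha<\kappa$ and that $T\restriction\alpha$ has been defined. For $C\in\mathcal D_\alpha$ and $x\in T\restriction\alpha$ with $\dom(x)\in C$, define a $\s$-increasing sequence of functions $x^C_\beta:\beta\rightarrow\kappa$, for $\beta\in C\setminus\dom(x)$, as follows.
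\begin{itemize}
\item[$\br$] If $\beta=\dom(x)$, let $x^C_\beta:=x$.
\item[$\br$] If $(\varepsilon,\beta)$ is a gap of $C$ with $\varepsilon\ge\dom(x)$, consider $h:=F(\varepsilon,\beta)$. If $h$ is a function defined at $x^C_\varepsilon$, and $x^C_\varepsilon\s h(x^C_\varepsilon)\in T\restriction\beta$, let $x^C_\beta:=h(x^C_\varepsilon)*u_\beta$. Otherwise, let $x^C_\beta:=x^C_\varepsilon*u_\beta$.
\item[$\br$] If $\beta\in\acc(C)$ is above $\dom(x)$, let $x^C_\beta$ be the union of the earlier terms.
\end{itemize}
Let $\mathbf b^C_x:\alpha\rightarrow\kappa$ be the union of the whole sequence, and put
$$T_\alpha:=\{x*u\mid x\in T\restriction\alpha,\ u\in U_\alpha\}\cup\{\mathbf b^C_x\mid C\in\mathcal D_\alpha,\ x\in T\restriction\alpha,\ \dom(x)\in C\}.$$
The second set is empty when $\alpha\notin\Gamma$. Our tree is $T:=\bigcup_{\alpha<\kappa}T_\alpha$, ordered by inclusion.

\begin{claim}\label{tree}
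Every $x^C_\beta$ as above belongs to $T_\beta$, and $T$ is a normal $\kappa$-tree that is closed under initial segments.
\end{claim}
\begin{proof}
The first assertion is proved by induction on $\beta\in C\setminus\dom(x)$, and is clear for $\beta=\dom(x)$. At the end of a gap, $x^C_\beta=y*u_\beta$ for some $y\in T\restriction\beta$, so $x^C_\beta\in T_\beta$. If $\beta\in\acc(C)$ is above $\dom(x)$, then $C\cap\beta\in\mathcal D_\beta$, and the recursions along $C$ and along $C\cap\beta$ agree below $\beta$. Hence $x^C_\beta=\mathbf b_x^{C\cap\beta}\in T_\beta$.

Next, a proper initial segment of $x*u$ is either an initial segment of $x$ or has the form $x*u(\xi)$, and a proper initial segment of $\mathbf b^C_x$ is an initial segment of some $x^C_\beta$. By induction on the levels, $T$ is closed under initial segments. In particular, $T_\alpha$ is its $\alpha^{\text{th}}$ level.

Since $|U_\alpha|\le\lambda$ and $|\mathcal D_\alpha|\le\lambda$, induction also gives $|T_\alpha|\le\lambda$. Finally, each $x\in T\restriction\alpha$ has the extension $x*u_\alpha$ in $T_\alpha$.
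\end{proof}

\begin{claim}
$T$ has no chain of size $\kappa$.
\end{claim}
\begin{proof}
Otherwise, there is $b:\kappa\rightarrow\kappa$ with $b\restriction\alpha\in T_\alpha$ for all $\alpha<\kappa$. For every nonzero $\alpha\in\kappa\setminus\Gamma$, the node $b\restriction\alpha$ has the form $x*u$, so $b$ is $<_U$-increasing on $[\varepsilon_\alpha,\alpha)$ for some $\varepsilon_\alpha<\alpha$. As $\kappa\setminus\Gamma$ is stationary, Fodor's lemma gives an $\varepsilon$ that equals $\varepsilon_\alpha$ for cofinally many $\alpha$. Then $b$ is $<_U$-increasing on $[\varepsilon,\kappa)$, although $U$ is Aronszajn.
\end{proof}

\begin{claim}\label{distributive}
$T$ is $\theta$-distributive for every infinite cardinal $\theta<\lambda$.
\end{claim}
\begin{proof}
Let $\langle\Omega_i\mid i<\theta\rangle$ be dense open subsets of $T$, and let $r\in T$. For $t\in T$, put
$$i(t):=\min(\{i<\theta\mid t\notin\Omega_i\}\cup\{\theta\}).$$
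We need an extension $t$ of $r$ with $i(t)=\theta$. By openness, $s\s t$ implies $i(s)\le i(t)$. By density and openness, we may fix $g:T\rightarrow T$ such that $t\s g(t)$ for all $t$, and $i(t)<i(g(t))$ whenever $i(t)<\theta$.

Apply the property of $F$ to the function $f(\varepsilon):=g\restriction T_\varepsilon$ and the club
$$E:=\{\delta<\kappa\mid\delta>\dom(r)\ \&\ g[T\restriction\delta]\s T\restriction\delta\}.$$
We obtain $\alpha<\kappa$, $C\in\mathcal D_\alpha$, and a set $G$ of $\theta$ many gaps $(\varepsilon,\beta)$ of $C$ that meet $E$ and satisfy $F(\varepsilon,\beta)=g\restriction T_\varepsilon$. All of them have $\beta>\dom(r)$, so at most one has $\varepsilon\le\dom(r)$, and we discard it. Let $\varepsilon_0$ be the least left endpoint of a gap in $G$. Put $x:=r*u_{\varepsilon_0}$ and $t:=\mathbf b^C_x$, so that $r\s t\in T$.

Let $(\varepsilon,\beta)\in G$. By Claim~\ref{tree}, $x^C_\varepsilon\in T_\varepsilon$, so $F(\varepsilon,\beta)$ maps $x^C_\varepsilon$ to $g(x^C_\varepsilon)$. Since the gap meets $E$, this node lies in $T\restriction\beta$. The construction therefore gives
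$$x^C_\varepsilon\s g(x^C_\varepsilon)\s x^C_\beta\s t.$$
If $i(t)<\theta$, it follows that $i(x^C_\varepsilon)<i(x^C_\beta)\le i(t)$ for all $(\varepsilon,\beta)\in G$. Then $(\varepsilon,\beta)\mapsto i(x^C_\varepsilon)$ is a strictly increasing map from $G$ to $i(t)$, which is impossible as $|G|=\theta$. So $i(t)=\theta$.
\end{proof}

Finally, any family of $\lambda$ many dense open sets splits into $\cf(\lambda)$ many subfamilies of size less than $\lambda$. By Claim~\ref{distributive}, each subfamily has a dense open intersection. As $\cf(\lambda)<\lambda$, one more application of the claim shows that the whole family has a dense intersection.
\end{proof}

It remains to deduce Theorem~A.

\begin{cor}\label{corA}
Suppose that $2^\lambda=\lambda^+$, and that $\square(\lambda^+,{<}\lambda)$ or $\square^*_\lambda$ holds. Then there is a normal $\lambda$-distributive $\lambda^+$-Aronszajn tree.
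\end{cor}
\begin{proof}
In either case, Fact~\ref{todorcevic} provides a $\lambda^+$-Aronszajn tree, and Lemma~\ref{thinning} provides a partial weak square with a tall, co-stationary support. Apply Theorem~\ref{main}.
\end{proof}

\begin{remark}
For a strong-limit $\lambda$, \cite[Corollary~2.24]{BR19} allows the weaker hypothesis $\square(\lambda^+,{<}\lambda,{\sq_{\cf(\lambda)^+}})$. A witness has no thread and has nonempty entries of size less than $\lambda$. Its restriction to some $\Gamma\supseteq E^\kappa_{>\cf(\lambda)}$ is a partial weak square, and its clubs at ordinals outside $\Gamma$ have order-type at most $\cf(\lambda)$.

Theorem~\ref{main} covers this hypothesis too. Lemma~\ref{thinning}(1) applies to the restriction. As observed in the proof of that corollary, adding all clubs of size less than $\cf(\lambda)$ produces a witness to $\square(\lambda^+,{<}\lambda^+)$, so Fact~\ref{todorcevic} applies as well. That corollary also presents its tree in the form $\mathcal T(\rho_0)$, and we make no such claim about ours.
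\end{remark}

\end{document}
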